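\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\affsl}{\hat{\mathfrak{sl}}_n}
\newcommand{\affgl}{\hat{\mathfrak{gl}}_n^{\alpha}}
\newcommand{\affY}{Y(\affsl)}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vac}{|0\rangle}
\newcommand{\lead}[1]{\langle #1\rangle}

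\title{A short proof of the Kodera-Ueda theorem on affine Yangians
and rectangular $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kodera and Ueda proved that the coproduct and the evaluation map send the affine
Yangian of type A to the current algebra of a rectangular $W$-algebra,
compatibly with parabolic induction, and onto it when the shifted level is
nonzero. We give a short proof. The image of one Yangian generator singles out a
vector of conformal weight two. Acting on the $\fsl_n$-currents, this vector
produces elements whose leading terms are power sums, and a Vandermonde
determinant shows that they generate the $W$-algebra. The argument also covers
the super case.
\end{abstract}

\section{Introduction}

$W$-algebras are vertex algebras whose operator product expansions are nonlinear
and usually hard to write down. In type A one can get around this difficulty by
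realizing their algebras of modes as quotients of Yangians, as in the work of
Schiffmann-Vasserot \cite{SV} on the AGT correspondence. Our aim is to give a
short proof of a theorem of this kind, due to Kodera-Ueda \cite{KU}.

Let $\cW_l$ be the $W$-algebra of $\gl_N$ at level $k$ attached to a nilpotent
element of Jordan type $(l^n)$, where $N=ln$, $l\geq1$ and $n\geq3$. The Miura
map realizes it inside the $l$-th tensor power of the universal affine vertex
algebra of $\gl_n$ at level $\alpha=k+N-n$. In this realization Arakawa-Molev
\cite{AM} found free generators $W^{(r)}_{i,j}$. There are $n^2$ of them in each
conformal weight $r=1,\dots,l$.

The finite counterpart of $\cW_l$ is a quotient of the Yangian $Y(\gl_n)$ by
Ragoucy-Sorba \cite{RS} and Brundan-Kleshchev \cite{BK}, and the quotient map
can be built from the coproduct and the evaluation map \cite[Section~12]{BK}. In
the affine case, Ueda \cite{U3} obtained a homomorphism from the affine Yangian
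$\affY$ to the current algebra $\fU(\cW_l)$ by verifying the defining relations.
Kodera-Ueda then recovered it from the coproduct and the evaluation map,
answering a question of Genra \cite{Ge}.

Their theorem reads as follows. Here $\hbar,\ve$ are the parameters of $\affY$
and $\Delta$ is its coproduct. The map $\Phi_l$ is the iterated coproduct
followed by evaluation maps and a shift of zero modes
(Definition~\ref{dfn:Phi}). For $l=l_1+l_2$, the map $\tilde\Delta_{l_1,l_2}$ is
the parabolic induction (Section~\ref{sec:parabolic}).

\begin{thm}[Theorem~\ref{thm:main}, Corollary~\ref{cor:diagram}]\label{thm:intro}
Suppose that $k+N=-\ve/\hbar$. Then $\Phi_l$ is an algebra homomorphism from
$\affY_\comp$ to $\fU(\cW_l)$, and the square
\[
\xymatrix@C=5em{
\affY_\comp \ar[r]^{\Phi_l}\ar[d]_{\Delta} & \fU(\cW_l)\ar[d]^{\tilde\Delta_{l_1,l_2}}\\
\affY^{\otimes2}_\comp \ar[r]^-{\Phi_{l_1}\otimes\Phi_{l_2}} & \fU(\cW_{l_1})\otimes_\comp\fU(\cW_{l_2})
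}
\]
commutes. If $k+N-n\neq0$, then $\Phi_l$ is surjective.
\end{thm}

The difficult part is the surjectivity. In \cite{KU} it is deduced from
\cite{U3}, and part of the argument is reproduced in \cite[Appendix~A]{KU}.
There one first extracts the modes of $W^{(1)}$ and $W^{(2)}$ from the image of
$\Phi_l$. This uses the images of the Cartan generators $H_{i,1}$ and the
operator product expansions of $W^{(2)}$ with $W^{(1)}$ and with itself. One
then applies a separate theorem, proved in the appendix of \cite{U3}, that
$W^{(1)}$ and $W^{(2)}$ generate $\cW_l$.

We replace these steps by two observations. First, $\affY$ is generated by
$\affsl$ and one more element, and up to terms coming from $\affsl$ the image of
that element is a mode of a single vector $G\in\cW_l$ of weight two. Second, let
$x_s$ be the current of the center of $\gl_n$ in the $s$-th tensor factor. To
top order in these currents,
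\[
G=\sum_{s=1}^l x_sE^{[s]}_{1,2}+\cdots .
\]
So $G$ behaves like a linear element of the Lie algebra of $\fsl_n$-valued
polynomials, evaluated at the points $x_1,\dots,x_l$. Brackets with $G$ produce
vectors with leading terms $\sum_sx_s^{r-1}X^{[s]}$ for $X\in\fsl_n$, and the
central term produces $\alpha\sum_sx_s^r$. For $r\leq l$ these vectors are
independent by a Vandermonde determinant. They are as numerous as the free
generators of $\cW_l$, so they generate it. The only operator product that is
computed is that of two affine currents, and the vectors $W^{(r)}$ with
$r\geq3$ enter this argument only through their number.

We quote only the results on which the formulation of Theorem~\ref{thm:intro}
depends: the Miura embedding with the generators of \cite{AM}, and the existence
of the coproduct and of the evaluation map. Several ingredients of the proof
have precedents. Formula \eqref{eq:KU} is a case of \cite[Proposition~9.3]{KU},
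which we derive again, and Corollary~\ref{cor:diagram} is obtained as in
\cite{KU}. For $l=1$, the surjectivity goes back to Kodera \cite{K1}, and the
idea of discarding terms that come from the special linear subalgebra appears in
Ueda's super version \cite{U2}. Reduced generating sets of $\affY$ are used in
\cite{U4}, which treats non-rectangular $W$-algebras. The combination of
algebraically independent symbols with a count of dimensions is familiar from
the description of the center at the critical level \cite{F}. A different
approach to the compatibility of coproducts, through a new presentation of the
affine Yangian after inverting some parameters, is due to
Gaiotto-Rap\v{c}\'ak-Zhou \cite{GRZ}.

Sections~\ref{sec:current} and \ref{sec:miura} contain preliminaries on current
algebras and on $\cW_l$. In Section~\ref{sec:generation} we show that $G$ and
the $\fsl_n$-currents generate $\cW_l$. Sections~\ref{sec:yangian} and
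\ref{sec:coproduct} recall the affine Yangian and its two structure maps.
Theorem~\ref{thm:intro} is proved in Sections~\ref{sec:main} and
\ref{sec:parabolic}, and Section~\ref{sec:super} lists the changes needed in the
super case.

\section*{Notations for parameters}

Until Section~\ref{sec:super}, the integer $n\geq3$ and the complex numbers
$\alpha$, $\hbar\neq0$ and $\ve$ are fixed, subject to $\alpha+n=-\ve/\hbar$.
For each $l\geq1$ we put $N=ln$ and determine the level $k$ by $k+N=\alpha+n$.
The indices $s,t$ of tensor factors run from $1$ to $l$.

\section{Current algebras}\label{sec:current}

For a $\bbZ$-graded algebra $A$, its standard degree-wise completion is
\[
A_\comp=\bigoplus_{d\in\bbZ}\varprojlim_m A_d/I_m(A_d),
\qquad I_m(A_d)=\sum_{r>m}A_{d-r}A_r .
\]
Tensor products are graded by the total degree and completed in the same way.

Let $V$ be a vertex algebra graded by conformal weight, with translation
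operator $T$. For $v$ of weight $w$ we write
$v(z)=\sum_mv_{(m)}z^{-m-1}=\sum_mv(m)z^{-m-w}$. The current algebra $\fU(V)$
(see \cite{MNT} or \cite[Section~3.11]{A}) is a graded algebra, topologically
generated by the modes $v(m)$ of degree $m$. Each $\fU(V)_d$ is complete and
Hausdorff, and the closures of the subspaces $I_m(\fU(V)_d)$ form a basis of
neighborhoods of $0$. The multiplication is continuous, and the modes satisfy
\begin{align}
[u_{(a)},v_{(b)}]&=\sum_{j\geq0}\binom aj(u_{(j)}v)_{(a+b-j)},\label{eq:comm}\\
(u_{(a)}v)_{(b)}&=\sum_{j\geq0}(-1)^j\binom aj
\Big(u_{(a-j)}v_{(b+j)}-(-1)^av_{(a+b-j)}u_{(j)}\Big).\label{eq:assoc}
\end{align}
A graded homomorphism from $A$ to a current algebra or to a degree-wise
completion maps $I_m$ into $I_m$. Hence it has a unique continuous extension to
$A_\comp$, which we denote by the same letter.

\begin{lem}\label{lem:dense}
Let $\phi\colon A\to\fU(V)$ be a graded homomorphism. Suppose that the closure
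of $\phi(A)$ contains all modes of a set of homogeneous vectors generating $V$.
Then $\phi\colon A_\comp\to\fU(V)$ is surjective.
\end{lem}

\begin{proof}
By \eqref{eq:assoc}, the closure contains the modes of every vector, so
$\phi(A)$ is dense. Fix $d$, and let $N_m$ be the closure of $I_m(\fU(V)_d)$. By
continuity of the multiplication, $\phi(I_m(A_d))$ is dense in $N_m$. Given
$b\in\fU(V)_d$, we can therefore choose $a_0\in A_d$, and then
$a_m\in I_m(A_d)$ for $m=1,2,\dots$, so that
$b-\phi(a_0+\dots+a_m)\in N_{m+1}$ for all $m\geq0$. The series $\sum_ma_m$
converges in $A_\comp$, and its sum is mapped to $b$.
\end{proof}

\section{Miura map and free generators}\label{sec:miura}

Let $U(\affgl)$ be the algebra generated by elements $X(m)$ of degree
$m\in\bbZ$, linear in $X\in\gl_n$, with the relations
\[
[X(m),Y(m')]=[X,Y](m+m')+m\delta_{m+m',0}\big(\alpha\tr(XY)+\tr X\tr Y\big).
\]
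Let $\cV_l$ be the $l$-th tensor power of the corresponding universal affine
vertex algebra, so that $\fU(\cV_l)=U(\affgl)^{\otimes l}_\comp$. We write
$X^{[s]}$ for the vector $X(-1)\vac$ in the $s$-th factor, and $E^{[s]}$ for the
$n\times n$ matrix whose entries are the vectors $E^{[s]}_{i,j}$ attached to the
matrix units.

Let $\cW_l$ be the $W$-algebra associated with $\gl_N$, the form
$k\tr(XY)+\tr X\tr Y$, and a nilpotent element of Jordan type $(l^n)$. The Miura
map embeds $\cW_l$ in $\cV_l$, and $\fU(\cW_l)$ in $\fU(\cV_l)$.
Theorem~\ref{thm:intro} is formulated by means of these embeddings, and we treat
them as inclusions, following \cite[Section~4]{KU}. The algebra $\fU(\cW_l)$
always carries its own topology, for which the inclusion is continuous.

Put $\tau=-\alpha\partial_z$. Define matrices $W^{(r)}=(W^{(r)}_{i,j})$ of
vectors of weight $r$ in $\cV_l$ by the following identity of differential
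operators, where $W^{(0)}(z)=1$:
\begin{equation}\label{eq:miura}
\big(\tau+E^{[1]}(z)\big)\cdots\big(\tau+E^{[l]}(z)\big)
=\sum_{r=0}^l\tau^{l-r}W^{(r)}(z).
\end{equation}
No normal ordering is needed, because different tensor factors commute.

\begin{thm}[\cite{AM}, Theorem~3.1 and Corollary~3.2]\label{thm:AM}
The vectors $W^{(r)}_{i,j}$ $(1\leq r\leq l,\ 1\leq i,j\leq n)$ lie in $\cW_l$
and generate it freely. That is, the ordered monomials in their modes
$(W^{(r)}_{i,j})_{(-m-1)}$, $m\geq0$, applied to $\vac$, form a basis of $\cW_l$.
\end{thm}

Our conventions are those of \cite{KU}; see \cite[Remark~4.3]{KU} for the
comparison with \cite{AM}. We write $J=W^{(1)}$, and $J_X=\sum_sX^{[s]}$ for
$X\in\gl_n$. Expanding \eqref{eq:miura} gives
\begin{equation}\label{eq:W2}
J_{i,j}=\sum_sE^{[s]}_{i,j},\qquad
W^{(2)}_{i,j}=\sum_{s<t}\sum_{a=1}^nE^{[s]}_{i,a}(-1)E^{[t]}_{a,j}
+\alpha\sum_s(l-s)\,TE^{[s]}_{i,j}.
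\end{equation}
For $l=1$ we put $W^{(2)}=0$, in agreement with this formula.

\section{Generators of weight one and two}\label{sec:generation}

Let $I$ be the identity matrix, and put $x_s=\frac1nI^{[s]}$ and
$x=\sum_sx_s\in\cW_l$. The decomposition $\gl_n=\bbC I\oplus\fsl_n$ gives
$\cV_l=\pi\otimes\cV^\circ$. Here $\pi=\bbC[x_s(-m)\mid 1\leq s\leq l,\ m\geq1]$
is a Heisenberg vertex algebra, and $\cV^\circ$ is generated by the $X^{[s]}$
with $X\in\fsl_n$. We define a vector of weight two by
\[
G=x(-1)J_{1,2}-W^{(2)}_{1,2}\in\cW_l .
\]
Since $E^{[s]}_{i,j}-\delta_{ij}x_s\in\cV^\circ$, formula \eqref{eq:W2} gives
$W^{(2)}_{1,2}\in\sum_{s\neq t}x_s(-1)E^{[t]}_{1,2}+\cV^\circ$. Hence
\begin{equation}\label{eq:G}
G\in\sum_sx_s(-1)E^{[s]}_{1,2}+\cV^\circ .
\end{equation}

\begin{thm}\label{thm:generation}
If $\alpha\neq0$, then $G$ and the vectors $J_X$ $(X\in\fsl_n)$ generate the
vertex algebra $\cW_l$.
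\end{thm}

Let $F_d\subset\cV_l$ be the span of the vectors $f\otimes v$, where
$v\in\cV^\circ$ and $f\in\pi$ is a polynomial of degree at most $d$. We put
$F_{-1}=0$. The operators $x_s(m)$ with $m<0$ map $F_d$ to $F_{d+1}$. Those with
$m\geq0$ preserve $F_d$, and so do the modes of vectors of $\cV^\circ$. For
$r\geq1$ and $X\in\fsl_n$, consider the vectors of weight $r$
\[
X\lead r=\sum_sx_s(-1)^{r-1}X^{[s]},\qquad p_r=\sum_sx_s(-1)^r\vac .
\]

\begin{lem}\label{lem:leading}
Let $X,Y\in\fsl_n$ and $v\in X\lead r+F_{r-2}$. Then
\begin{align}
(J_Y)_{(0)}v&\in[Y,X]\lead r+F_{r-2},\label{eq:a}\\
G_{(0)}v&\in[E_{1,2},X]\lead{r+1}+F_{r-1}\qquad\text{if }\tr(E_{1,2}X)=0,\label{eq:b}\\
G_{(1)}v&\in\alpha\tr(E_{1,2}X)\,p_r+F_{r-1}.\label{eq:c}
\end{align}
\end{lem}

\begin{proof}
The first formula is clear, since $J_Y\in\cV^\circ$. By \eqref{eq:G}, the
operator $G_{(j)}$ is the sum of
$\sum_s\sum_{m\geq1}x_s(-m)E^{[s]}_{1,2}(m+j-1)$ and an operator preserving each
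$F_d$. For $j\geq0$ we thus have
\[
G_{(j)}v\equiv\sum_s\sum_{m\geq1}x_s(-m)\,x_s(-1)^{r-1}E^{[s]}_{1,2}(m+j-1)X^{[s]}
\mod F_{r-1}.
\]
The vector $E^{[s]}_{1,2}(i)X^{[s]}$ equals $[E_{1,2},X]^{[s]}$ for $i=0$,
equals $\alpha\tr(E_{1,2}X)\vac$ for $i=1$, and vanishes for $i\geq2$. Taking
$j=0$ and $j=1$ gives \eqref{eq:b} and \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Let $\cW'\subset\cW_l$ be the vertex subalgebra generated by the given vectors.
We claim that for every $r\geq1$ it contains vectors of weight $r$
\begin{equation}\label{eq:u}
u_{r,X}\in X\lead r+F_{r-2}\quad(X\in\fsl_n),\qquad u_r\in p_r+F_{r-1}.
\end{equation}
By \eqref{eq:a}, the elements $X$ for which $u_{r,X}$ exists form an ideal
$\mathfrak a_r$ of the simple Lie algebra $\fsl_n$. We have
$\mathfrak a_1=\fsl_n$ because $X\lead1=J_X$. If $\mathfrak a_r=\fsl_n$, then
\eqref{eq:b} with $X=E_{1,1}-E_{2,2}$ shows that $E_{1,2}\in\mathfrak a_{r+1}$,
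so $\mathfrak a_{r+1}=\fsl_n$. Finally, by \eqref{eq:c} we can take
$u_r=\alpha^{-1}G_{(1)}u_{r,E_{2,1}}$. This proves the claim.

Fix a basis $\mathcal B$ of $\fsl_n$. Let $u$ run over the $ln^2$ vectors
$u_r$, $u_{r,X}$ with $1\leq r\leq l$ and $X\in\mathcal B$. Let $y$ run over the
$ln^2$ vectors $x_s$, $X^{[s]}$ with $X\in\mathcal B$. Filter $\cV_l$ by the
length of PBW monomials. The associated graded algebra is the polynomial ring in
the variables $T^my$ $(m\geq0)$, with the product induced by the $(-1)$-product
and the derivation induced by $T$. A vector $u$ of weight $r$ has length at most
$r$, and its class $\bar u$ in degree $r$ is a polynomial in the variables $y$
alone. If $\mathfrak m$ is the ideal generated by the $X^{[s]}$, then
\eqref{eq:u} implies
\[
\bar u_{r,X}\equiv\sum_sx_s^{r-1}X^{[s]}\mod\mathfrak m^2,\qquad
\bar u_r\equiv\sum_sx_s^r\mod\mathfrak m .
\]

Consider a point where $x_1,\dots,x_l$ take distinct values and all other
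variables vanish. At this point, for $X,Y\in\mathcal B$,
\[
\frac{\partial\bar u_{r,X}}{\partial x_s}=0,\qquad
\frac{\partial\bar u_{r,X}}{\partial Y^{[s]}}=\delta_{X,Y}\,x_s^{r-1},\qquad
\frac{\partial\bar u_r}{\partial x_s}=r\,x_s^{r-1}.
\]
So the square matrix $M=(\partial\bar u/\partial y)$ is block triangular, and it
is invertible by the Vandermonde determinant. For $m\geq1$, the polynomial
$T^m\bar u$ is the sum of $\sum_y(\partial\bar u/\partial y)\,T^my$ and a
polynomial in derivatives of order less than $m$. Hence, for every $m_0$, the
Jacobian matrix of the $T^m\bar u$ with respect to the $T^my$
$(0\leq m\leq m_0)$ is block triangular with copies of $M$ on the diagonal. It
follows that the polynomials $T^m\bar u$ $(m\geq0)$ are algebraically
independent.

The ordered monomials in the modes $u_{(-m-1)}=(T^mu)_{(-1)}/m!$, applied to
$\vac$, have as symbols nonzero multiples of distinct monomials in the
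$T^m\bar u$. They are therefore linearly independent elements of $\cW'$. There
are $n^2$ vectors $u$ in each weight $1,\dots,l$. By Theorem~\ref{thm:AM}, the
number of these monomials of any given weight is thus the dimension of the
corresponding weight space of $\cW_l$. Hence $\cW'=\cW_l$.
\end{proof}

\section{Affine Yangians}\label{sec:yangian}

Let $(a_{ij})_{0\leq i,j\leq n-1}$ be the Cartan matrix of type $A^{(1)}_{n-1}$.
Put $b_{n-1,0}=-b_{0,n-1}=\frac n2\hbar+\ve$, and $b_{ij}=0$ for all other pairs.

\begin{dfn}
The algebra $\affY$ has generators $X^\pm_{i,r}$, $H_{i,r}$
$(0\leq i\leq n-1,\ r\geq0)$ and relations
\begin{gather*}
[H_{i,r},H_{j,r'}]=0,\qquad[X^+_{i,r},X^-_{j,r'}]=\delta_{ij}H_{i,r+r'},\qquad
[H_{i,0},X^\pm_{j,r}]=\pm a_{ij}X^\pm_{j,r},\\
[Z_{i,r+1},X^\pm_{j,r'}]-[Z_{i,r},X^\pm_{j,r'+1}]
=\pm\frac{a_{ij}}2\hbar\,(Z_{i,r}X^\pm_{j,r'}+X^\pm_{j,r'}Z_{i,r})
+b_{ij}[Z_{i,r},X^\pm_{j,r'}],\\
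\sum_{w\in\mathfrak S_{1-a_{ij}}}
[X^\pm_{i,r_{w(1)}},\dots,[X^\pm_{i,r_{w(1-a_{ij})}},X^\pm_{j,r}]\dots]=0
\quad(i\neq j),
\end{gather*}
where $Z$ stands for $H$ or $X^\pm$. It is graded by $\deg X^\pm_{0,r}=\pm1$,
the other generators having degree zero.
\end{dfn}

The elements $X^\pm_{i,0}$, $H_{i,0}$ satisfy the Chevalley-Serre relations of
$\affsl=\fsl_n[t,t^{-1}]\oplus\bbC c$. This gives a homomorphism
$U(\affsl)\to\affY$, under which $X^+_{0,0}=E_{n,1}(1)$,
$X^-_{0,0}=E_{1,n}(-1)$, and $X^+_{i,0}=E_{i,i+1}(0)$,
$X^-_{i,0}=E_{i+1,i}(0)$ for $i\neq0$. Elements of $\affsl$ and their images are
denoted alike.

\begin{lem}\label{lem:onegen}
The algebra $\affY$ is generated by $\affsl$ and $X^+_{1,1}$.
\end{lem}

\begin{proof}
The relations give
\begin{equation}\label{eq:raise}
\Big[H_{i,1}-\frac\hbar2H_{i,0}^2,\ X^\pm_{j,r}\Big]
=\pm a_{ij}\big(X^\pm_{j,r+1}+b_{ij}X^\pm_{j,r}\big).
\end{equation}
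A subalgebra containing $\affsl$ and $X^+_{i,1}$ contains
$H_{i,1}=[X^+_{i,1},X^-_{i,0}]$. By \eqref{eq:raise} it contains $X^\pm_{j,r}$
for all $r$ and all vertices $j$ adjacent to $i$. Going around the Dynkin
diagram we obtain every $X^\pm_{j,r}$, and hence every $H_{j,r}$.
\end{proof}

\section{Coproduct and evaluation map}\label{sec:coproduct}

By Lemma~\ref{lem:onegen}, the two maps below are determined by their values on
$\affsl$ and on $X^+_{1,1}$. We state them in the normalization of
\cite[Sections~7 and 8]{KU}. For each positive root $\gamma$ of $\affsl$, take
dual bases $\{e^{(j)}_\gamma\}$ and $\{e^{(j)}_{-\gamma}\}$ of the root spaces
with respect to the standard invariant form.

\begin{thm}[\cite{Gu}, Section~6; \cite{GNW}, Sections~4, 5 and 7]
There is a coassociative graded homomorphism
$\Delta\colon\affY\to\affY^{\otimes2}_\comp$ for which the elements of $\affsl$
are primitive and
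\begin{gather*}
\Delta(X^+_{1,1})=X^+_{1,1}\otimes1+1\otimes X^+_{1,1}+\hbar C,\\
C=X^+_{1,0}\otimes H_{1,0}-\sum_{\gamma,j}[X^+_{1,0},e^{(j)}_\gamma]\otimes e^{(j)}_{-\gamma}.
\end{gather*}
\end{thm}

Let $S=\{(a,m)\mid1\leq a\leq n,\ m\geq1\}\cup\{(1,0)\}$. For matrices $A,B$ of
vectors of weight one, and for $s\neq t$, put
\[
Q(A,B)=\sum_{(a,m)\in S}A_{1,a}(-m)B_{a,2}(m),\qquad
R^{[s,t]}=\sum_{a=1}^n\sum_{m\in\bbZ}E^{[s]}_{1,a}(-m)E^{[t]}_{a,2}(m).
\]
The first series converges in the current algebra of any vertex algebra
containing the entries of $A$ and $B$. The second converges in $\fU(\cV_l)$,
since its two factors commute. For $l=1$ we write $E=E^{[1]}$.

\begin{thm}[\cite{Gu}, Section~6; \cite{K2}, Theorem~3.8]
Under our assumption $\alpha+n=-\ve/\hbar$, there is a graded homomorphism
$\ev\colon\affY\to U(\affgl)_\comp$ such that $\ev(X(m))=X(m)$ for
$X\in\fsl_n$, $\ev(c)=\alpha$, and
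\begin{equation}\label{eq:ev}
\ev(X^+_{1,1})=\hbar\Big(Q(E,E)-\frac12E_{1,2}(0)\Big).
\end{equation}
\end{thm}

\begin{lem}
We have
\begin{equation}\label{eq:C}
(\ev\otimes\ev)(C)=Q(E^{[1]},E^{[2]})+Q(E^{[2]},E^{[1]})-R^{[1,2]}.
\end{equation}
\end{lem}

\begin{proof}
We have $C=-[X^+_{1,0}\otimes1,\Omega]$, where $\Omega$ is the sum of
$\sum_{\gamma,j}e^{(j)}_\gamma\otimes e^{(j)}_{-\gamma}$ and the Casimir tensor
of the Cartan subalgebra of $\fsl_n$. Its image is
\[
\sum_{a\leq b}E_{a,b}(0)\otimes E_{b,a}(0)
+\sum_{m\geq1}\sum_{a,b}E_{a,b}(m)\otimes E_{b,a}(-m)
-\frac1n\sum_{m\geq0}I(m)\otimes I(-m).
\]
The last sum commutes with $E_{1,2}(0)\otimes1$. From
$[E_{1,2},E_{a,b}]=\delta_{a2}E_{1,b}-\delta_{b1}E_{a,2}$ we get
\[
(\ev\otimes\ev)(C)=\sum_{(a,m)\in S}E_{a,2}(m)\otimes E_{1,a}(-m)
-\sum_{(a,m)\notin S}E_{1,a}(-m)\otimes E_{a,2}(m).
\]
The first sum is $Q(E^{[2]},E^{[1]})$ and the second is
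$R^{[1,2]}-Q(E^{[1]},E^{[2]})$.
\end{proof}

\section{From affine Yangians to rectangular $W$-algebras}\label{sec:main}

For $\beta\in\bbC$, let $\eta_\beta$ be the automorphism of $U(\affgl)$ that adds
$\beta$ to each $E_{i,i}(0)$ and fixes the other $E_{i,j}(m)$. Put
$\eta^{(l)}=\eta_{(l-1)\alpha}\otimes\dots\otimes\eta_\alpha\otimes\eta_0$, and
let $\Delta^{l-1}$ be the iterated coproduct with $l$ tensor factors.

\begin{dfn}[\cite{KU}]\label{dfn:Phi}
We define
$\Phi_l=\eta^{(l)}\circ\ev^{\otimes l}\circ\Delta^{l-1}\colon\affY_\comp\to\fU(\cV_l)$.
\end{dfn}

Let $J^\circ$ be the matrix with entries $J_{i,j}-\delta_{ij}x$. Each entry has
the form $J_X$ with $X\in\fsl_n$.

\begin{prop}\label{prop:image}
We have $\Phi_l(X(m))=J_X(m)$ for $X\in\fsl_n$, and
\[
\hbar^{-1}\Phi_l(X^+_{1,1})=G(0)+Q(J^\circ,J^\circ)-\frac12J_{1,2}(0).
\]
\end{prop}

\begin{proof}
The elements of $\affsl$ are primitive, and $\eta_\beta$ fixes their images.
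This gives the first formula. It also shows that
$\Delta^{l-1}(X^+_{1,1})=\sum_s(X^+_{1,1})^{[s]}+\hbar\sum_{s<t}C^{[s,t]}$,
where the superscripts indicate tensor factors, and that $\eta^{(l)}$ fixes the
image of $C^{[s,t]}$. Moreover $\eta_\beta$ adds $\beta E_{1,2}(0)$ to $Q(E,E)$.
By \eqref{eq:ev}, \eqref{eq:C} and \eqref{eq:W2},
\begin{align}
\hbar^{-1}\Phi_l(X^+_{1,1})
&=\sum_{s,t}Q(E^{[s]},E^{[t]})-\sum_{s<t}R^{[s,t]}
+\sum_s\Big((l-s)\alpha-\frac12\Big)E^{[s]}_{1,2}(0)\notag\\
&=Q(J,J)-W^{(2)}_{1,2}(0)-\frac12J_{1,2}(0).\label{eq:KU}
\end{align}
Substituting $J_{i,j}=J^\circ_{i,j}+\delta_{ij}x$, we find
\[
Q(J,J)-Q(J^\circ,J^\circ)
=\sum_{m\geq0}x(-m)J_{1,2}(m)+\sum_{m\geq1}J_{1,2}(-m)x(m).
\]
As the modes of $x$ and $J_{1,2}$ commute, the right-hand side is the zero mode
of $x(-1)J_{1,2}$. The definition of $G$ now gives the assertion.
\end{proof}

\begin{thm}\label{thm:main}
The map $\Phi_l$ is an algebra homomorphism $\affY_\comp\to\fU(\cW_l)$. It is
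surjective when $\alpha\neq0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:onegen} and Proposition~\ref{prop:image}, $\Phi_l$ restricts
to a graded homomorphism $\affY\to\fU(\cW_l)$. This extends to a homomorphism
$\affY_\comp\to\fU(\cW_l)$, which agrees with $\Phi_l$ by continuity.

Let $B$ be the closure of $\Phi_l(\affY)$ in $\fU(\cW_l)$. It contains $J_X(m)$
for all $X\in\fsl_n$ and $m\in\bbZ$. Hence it contains $Q(J^\circ,J^\circ)$, and
Proposition~\ref{prop:image} gives $G(0)\in B$.

Put $H=E_{1,1}-E_{2,2}$. Under the diagonal matrices, the vectors $G$ and
$(J_H)_{(j)}G$ transform like $E_{1,2}$. In particular $(J_H)_{(0)}G=2G$. The
subspaces of $\cW_l$ of conformal weight $0$ and $1$ are spanned by $\vac$ and by
the $J_{a,b}$ respectively. So $(J_H)_{(1)}G\in\bbC J_{1,2}$, and
$(J_H)_{(j)}G=0$ for $j\geq2$. Now \eqref{eq:comm} gives
\[
[J_H(m),G(0)]\in2G(m)+\bbC J_{1,2}(m),
\]
so $B$ contains all modes of $G$. If $\alpha\neq0$, the surjectivity follows
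from Theorem~\ref{thm:generation} and Lemma~\ref{lem:dense}.
\end{proof}

\begin{rem}
The hypothesis $\alpha\neq0$ cannot be dropped. If $\alpha=0$, then setting
$X^{[s]}(m)=0$ for all $X\in\fsl_n$ defines a continuous homomorphism
$\fU(\cV_l)\to\fU(\pi)$. By Proposition~\ref{prop:image} and \eqref{eq:G}, it
kills $\Phi_l(\affsl)$ and $\Phi_l(X^+_{1,1})$, so it maps the image of $\Phi_l$
to scalars. But it does not map $x(1)\in\fU(\cW_l)$ to a scalar.
\end{rem}

\section{Compatibility with parabolic induction}\label{sec:parabolic}

Let $l=l_1+l_2$ with $l_1,l_2\geq1$. Split the product in \eqref{eq:miura} after
its $l_1$-th factor and move the powers of $\tau$ to the left. This shows that
every $W^{(r)}_{i,j}$ lies in $\cW_{l_1}\otimes\cW_{l_2}\subset\cV_l$. We obtain
an inclusion
\[
\Delta_{l_1,l_2}\colon\fU(\cW_l)\to\fU(\cW_{l_1})\otimes_\comp\fU(\cW_{l_2})
\]
of subalgebras of $\fU(\cV_l)$, where $\otimes_\comp$ is the degree-wise
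completed tensor product.

\begin{lem}\label{lem:eta}
The automorphism $\eta_\beta^{\otimes l}$ maps $\fU(\cW_l)$ onto itself.
\end{lem}

\begin{proof}
On the left-hand side of \eqref{eq:miura}, it has the effect of replacing $\tau$
by $\tau+\beta/z$. These two operators have the same commutator with any series
in $z$, so the result is $\sum_r(\tau+\beta/z)^{l-r}W^{(r)}(z)$. Moving $\tau$ to
the left, we see that $\eta_\beta^{\otimes l}(W^{(r)}(z))$ is a linear
combination of the series $z^{-j}W^{(r-j)}(z)$, $0\leq j\leq r$. Thus
$\eta_{\pm\beta}^{\otimes l}$ preserve the subalgebra $A$ generated by the modes
of the $W^{(r)}_{i,j}$. They also preserve $\fU(\cW_l)$, which is the image of
$A_\comp$ by Lemma~\ref{lem:dense}.
\end{proof}

By Lemma~\ref{lem:eta} applied to $\cW_{l_1}$, the parabolic induction
\[
\tilde\Delta_{l_1,l_2}
=(\eta_{-l_2\alpha}^{\otimes l_1}\otimes\id^{\otimes l_2})\circ\Delta_{l_1,l_2}
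\]
of \cite{Ge,KU} is an injective homomorphism from $\fU(\cW_l)$ to
$\fU(\cW_{l_1})\otimes_\comp\fU(\cW_{l_2})$.

\begin{cor}\label{cor:diagram}
The equality
$\tilde\Delta_{l_1,l_2}\circ\Phi_l=(\Phi_{l_1}\otimes\Phi_{l_2})\circ\Delta$ holds.
\end{cor}

\begin{proof}
We have
$(\eta_{-l_2\alpha}^{\otimes l_1}\otimes\id^{\otimes l_2})\circ\eta^{(l)}
=\eta^{(l_1)}\otimes\eta^{(l_2)}$ by definition, and
$\Delta^{l-1}=(\Delta^{l_1-1}\otimes\Delta^{l_2-1})\circ\Delta$ by
coassociativity. Substitute these in Definition~\ref{dfn:Phi}.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\section{Super case}\label{sec:super}

Let $p,q\geq2$ with $p\neq q$. We replace $\gl_n$ by $\gl_{p|q}$ and the trace by
the supertrace. The parameters now satisfy $\alpha=k+(l-1)(p-q)$ and
$\alpha+p-q=-\ve/\hbar$. Matrix indices run from $1$ to $p+q$, with parity
$\bar\imath=0$ for $i\leq p$ and $\bar\imath=1$ otherwise. The $(i,j)$-entry of
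the matrix $E^{[s]}$ is now $(-1)^{\bar\imath}E^{[s]}_{i,j}$. These signed
entries are used in \eqref{eq:miura}, \eqref{eq:W2}, and the definitions of $Q$,
$R^{[s,t]}$ and $\eta_\beta$.

As before, we quote the results needed to formulate the theorem. The Miura map
is injective \cite{N}. The entries of $W^{(1)},\dots,W^{(l)}$ freely generate
the rectangular $W$-superalgebra $\cW_l$, the $(i,j)$-entries having parity
$\bar\imath+\bar\jmath$ (\cite[Section~3]{U3}, \cite[Theorem~4.1]{KW}). The
affine super Yangian $Y(\hat{\fsl}_{p|q})$, its coproduct and its evaluation map
are constructed in \cite{U1}. Their values on $X^+_{1,1}$ are listed in
\cite[Section~12]{KU}. Since the indices $1$ and $2$ are even, these formulas
become exactly \eqref{eq:ev} and \eqref{eq:C} when written in the signed entries.

\begin{thm}[\cite{KU}, Theorem~12.4]
The map $\Phi_l$ is a homomorphism $Y(\hat{\fsl}_{p|q})_\comp\to\fU(\cW_l)$
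satisfying
$\tilde\Delta_{l_1,l_2}\circ\Phi_l=(\Phi_{l_1}\otimes\Phi_{l_2})\circ\Delta$.
It is surjective when $\alpha\neq0$.
\end{thm}

\begin{proof}
Put $x_s=I^{[s]}/(p-q)$. The $(i,j)$-entry of $E^{[s]}$ is again $\delta_{ij}x_s$
plus a current of $\fsl_{p|q}$. So \eqref{eq:G}, Lemma~\ref{lem:leading} and the
computations of Sections~\ref{sec:main} and \ref{sec:parabolic} are unchanged.
Relation \eqref{eq:raise} holds with the Cartan matrix of $\hat{\fsl}_{p|q}$ and
suitable constants $b_{ij}$. The proof of Lemma~\ref{lem:onegen} applies, since
it uses only that $a_{ij}\neq0$ for adjacent vertices.

In the proof of Theorem~\ref{thm:generation}, the Lie superalgebra $\fsl_{p|q}$
is simple, and we take $\mathcal B$ and the vectors $u$ homogeneous for the
parity. The associated graded algebra of $\cV_l$ is free supercommutative. In
such an algebra, homogeneous elements with linearly independent differentials at
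a point still generate a free supercommutative subalgebra, as one sees from the
terms of lowest order at that point. The vectors $u$ have the same weights and
parities as the free generators of $\cW_l$, so the count of dimensions again
gives $\cW'=\cW_l$.
\end{proof}

\end{document}
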